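\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}

\title{The critical noise growth for the one dimensional\\ stochastic Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical growth exponent of the diffusion coefficient for the stochastic Cahn--Hilliard equation on an interval, driven by multiplicative space-time white noise. Global existence was known for coefficients of growth order $\alpha<1$. We prove it for every locally Lipschitz coefficient of growth order $\alpha<5/2$. The exponent cannot be increased: a logarithmic factor above $|\xi|^{5/2}$ can force almost sure explosion from every initial datum. The energy estimate of the equation does not reach beyond $\alpha=2$, and there is no comparison principle. Our main tool is a new Lyapunov functional, the free energy of an auxiliary spin system in which the solution acts as the external field.
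\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H15, 35R60, 35B44.

\section{Introduction}

The subject of this article is the stochastic Cahn--Hilliard equation
\begin{equation}\label{spde}
dX(t)+A\big(AX(t)+F(X(t))\big)dt=g(X(t))\,dW(t),\qquad X(0)=X_0,
\end{equation}
on $\OO=(0,L)$. The operator $-A$ is the Laplacian with Dirichlet or Neumann boundary condition, and $W$ is a cylindrical Wiener process on $H=L^2(\OO)$. The function $F$ is a cubic polynomial with positive leading coefficient, such as $F(\xi)=\xi^3-\xi$. The coefficient $g$ is locally Lipschitz. We ask for which exponents $\alpha$ the condition
\begin{equation}\label{growth}
|g(\xi)|\le C(1+|\xi|^\alpha)
\end{equation}
guarantees a global solution.

Da Prato and Debussche \cite{DD} treated additive noise, and Cardon-Weber \cite{CW} treated bounded $g$. Antonopoulou, Karali and Millet \cite{AKM} reached $\alpha<1/3$ in one dimension, and Cui and Hong \cite{CH} reached $\alpha<1$ for Lipschitz $g$. We know of no larger range in the literature. The recent global results in critical spaces \cite{AV,BCG} concern trace-class noise. For the stochastic heat equation the answer is known. There is no explosion for $\alpha<3/2$ \cite{M91} or $\alpha=3/2$ \cite{S25}, and explosion occurs for $\alpha>3/2$ \cite{MS,M00}. A dissipative reaction term permits faster growth \cite{S22}. These results rest on the positivity of the heat kernel, which \eqref{spde} lacks.

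We show that the critical exponent for \eqref{spde} is $5/2$. If \eqref{growth} holds with $\alpha<5/2$, the solution is global for every continuous initial datum, and its supremum norm has a polynomial tail (Theorem \ref{main}). No sign, size or nondegeneracy condition is placed on $g$. If instead
\begin{equation}\label{super}
|g(\xi)|\ge c(1+|\xi|)^{5/2}\log^\beta(2+|\xi|)\qquad\text{for some }c>0,\ \beta>3/2,
\end{equation}
then every solution explodes almost surely (Theorem \ref{blow}). The borderline case $\alpha=5/2$ is not decided here.

Our strategy comes from scaling. For $F(\xi)=\xi^3$ and $g(\xi)=|\xi|^{5/2}$, the equation on the line is invariant in law under $X\mapsto\lambda X(\lambda^4t,\lambda x)$, which preserves the $L^1$ norm. The usual estimate in $\HH^{-1}$ is supercritical for this scaling. It sets the dissipation $\int X^4$ against an It\^o correction of size $\int g(X)^2$, and so it stops at $\alpha=2$. The $L^1$ norm has the right scaling, but the fourth order term can increase it. We therefore write $\|u\|_{L^1}=\max_s\int su$, where $s$ takes values in $\{-1,0,1\}$, and replace the maximum by a log-partition function $N(u)$. Integration by parts in the positions of the jumps of $s$ shows that the drift dissipates $u^4+(u')^2$ at each jump. The It\^o correction is concentrated where $s=0$. On that set we add to the Hamiltonian a localized fractional energy, whose dissipation controls $\int|u|^{5-\delta}$. The resulting estimate loses only a power of $\log\|u\|_{L^\infty}$, and subcriticality absorbs this loss.

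Several ingredients have precedents. Exponential Lyapunov functionals for a fourth order equation appear in the work of Stein and Winkler on surface growth \cite{SW,BR}. Functions of many ordered points are used to bound a total variation in, for example, \cite{CFP}. Lemma \ref{static}(c) is a path switching argument in the spirit of \cite{KM}. In the last step we subtract the stochastic convolution, as in \cite{Cer,CH}.

Section \ref{s2} collects the linear estimates and the local theory. Section \ref{s3} constructs $N$ and proves the a priori estimate. Global existence and regularity are proved in Section \ref{s4}, and explosion in Section \ref{s5}.

\section{Preliminaries}\label{s2}

After rescaling $x$, $t$ and $X$, we may assume that $L=1/2$ and that $F$ is monic. Let $E$ be the space of continuous functions on $\overline\OO$, vanishing on $\partial\OO$ in the Dirichlet case, with the supremum norm. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\HH^\gamma=D((1+A)^{\gamma/2})$. We fix $T>0$ and $X_0\in E$. Constants $C,c>0$ may depend on the data, on $T$ and on fixed exponents, but not on the parameters $R,M,n$ introduced below.

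By the method of images, the kernel of $S(t)=e^{-tA^2}$ satisfies
\begin{equation}\label{kernel}
|\partial_x^jS_t(x,y)|\le Ct^{-(1+j)/4}\exp\big(-c|x-y|^{4/3}t^{-1/3}\big),\qquad j\le3,\quad t\le T.
\end{equation}
Let $\|\cdot\|_q$ be the norm of $L^q((0,T)\times\OO)$.

\begin{lm}\label{conv}
Let $\sigma$ be a bounded predictable field and $Z(t)=\int_0^tS(t-s)\sigma(s)\,dW(s)$. Then
\[
\E\|Z\|_\infty^q\le C\E\|\sigma\|_q^q\quad(q>10/3),\qquad \E\|Z\|_q^q\le C\E\|\sigma\|_2^q\quad(2\le q<5).
\]
If $|\sigma|\le1$, then $\sup_{t\le T}\E\|\partial_xZ(t)\|_{L^\infty}^4\le C$ and $\E\|Z\|_{C([0,T];\HH^\gamma)}\le C$ for $\gamma<3/2$.
\end{lm}

\begin{proof}
Choose $\frac5{4q}<\kappa<\frac38$ and set $Z_\kappa(t)=\int_0^t(t-s)^{-\kappa}S(t-s)\sigma\,dW$. The factorization formula \cite[Chapter 5]{DZ} and \eqref{kernel} give $\|Z\|_\infty\le C\|Z_\kappa\|_q$. The function $t^{-2\kappa}S_t^2$ is dominated by an integrable space-time convolution kernel. Hence the Burkholder and Young inequalities give $\E\|Z_\kappa\|_q^q\le C\E\|\sigma\|_q^q$. The second bound follows from the same two inequalities, because $S_t^2$ is dominated by a kernel in $L^{q/2}$ when $q<5$. The third follows from Kolmogorov's criterion and
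\[
\int_0^T\|\partial_xS_t(x,\cdot)-\partial_xS_t(x',\cdot)\|^2dt\le C\sum_{j\ge1}j^{-2}\min(1,j|x-x'|)^2\le C|x-x'|.
\]
The last follows by factorization in $\HH^\gamma$, with $\kappa>0$ such that $2\kappa+\frac\gamma2+\frac14<1$.
\end{proof}

A mild solution is an adapted process, continuous in $E$, such that
\[
X(t)=S(t)X_0-\int_0^tAS(t-s)F(X(s))\,ds+\int_0^tS(t-s)g(X(s))\,dW(s).
\]
Freeze $F$ and $g$ outside $[-R,R]$. By \eqref{kernel} and Lemma \ref{conv}, the contraction principle in $L^4(\Omega;C([0,T_0];E))$, applied on successive short intervals, gives a unique global solution $X^R$ of the truncated equation. These solutions define the unique maximal mild solution $X$ of \eqref{spde}. It equals $X^R$ up to $\tau_R=\inf\{t:\|X(t)\|_E\ge R\}$, and its lifetime is $\tau=\lim_{R\to\infty}\tau_R$.

Until the end of Section \ref{s4} we assume \eqref{growth} with $2\le\alpha<5/2$, which also covers smaller $\alpha$, and we take $R$ large. The truncated coefficients are bounded by $CR^3$. So \eqref{kernel} and Lemma \ref{conv} give
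\begin{equation}\label{crude}
\E\int_0^{T\wedge\tau_R}\|\partial_xX(t)\|_{L^\infty}^3dt\le CR^9.
\end{equation}

Let $u$ be the extension of $X$ to $\T=\mathbb R/\mathbb Z$, odd in the Dirichlet case and even in the Neumann case. Let $(e_k)$ be an orthonormal basis of $H$. Denote the extensions of $F(X)$ and $g(X)e_k$ with the same parity by $u^3+b$ and $\sigma_k$. In the sense of distributions,
\[
du=\mu''dt+\sum_k\sigma_k\,d(W,e_k),\qquad \mu=u^3+b-u'',
\]
and for $t\le\tau_R$ and all $\varphi\in L^2(\T)$ we have
\begin{equation}\label{adm}
|u|\le R,\qquad |b|\le C_0(1+u^2),\qquad \sum_k(\sigma_k,\varphi)^2\le C_0\int_\T(1+|u|^{2\alpha})\varphi^2.
\end{equation}
We call $(u,b,\sigma)$ \emph{admissible} if \eqref{adm} holds, $u$ and $b$ are smooth, and $\sum_k\|\sigma_k\|^2<\infty$. For such a triple and a smooth functional $N$ on $L^2(\T)$, put
\[
\LL N=DN(u)[\mu'']+\frac12\sum_kD^2N(u)[\sigma_k,\sigma_k].
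\]

To apply It\^o's formula, we convolve with a smooth even probability density $\varrho_n$ supported in $[-1/n,1/n]$. The process $u_n=\varrho_n*u$ solves an equation of the same form, with $\varrho_n*(u^3+b)-u_n^3$ in place of $b$ and $\varrho_n*\sigma_k$ in place of $\sigma_k$. Let $\theta_n$ be the first time at which $|u(x)-u(y)|\ge1$ for some $|x-y|\le1/n$. Before $\theta_n\wedge\tau_R$ the mollified triple is admissible, with a larger $C_0$ independent of $n$ and $R$. For the last condition in \eqref{adm}, use $(\varrho_n*\varphi)^2\le\varrho_n*\varphi^2$. By uniform continuity, almost surely $\theta_n\ge T\wedge\tau_R$ for all large $n$.

\section{A priori estimate via a spin system}\label{s3}

Fix $\delta\in(0,1/2)$ such that $p:=5-\delta>2\alpha$. Our aim is to control the scale invariant quantity
\[
[u]=\sup\Big\{\Big|\int_Ju\Big|:\ J\text{ an arc of }\T\Big\}.
\]
Up to Proposition \ref{gen}, the triple $(u,b,\sigma)$ is deterministic and admissible. Set
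\[
f=1+u^4+(u')^2,\qquad w(a,h)=\int_a^{a+h}u.
\]
Primes on $w$ denote derivatives in $a$. For an arc $I=(x,z)$ of length $\ell\le1$, write
\[
\iint_I\varphi=\int_0^\ell\int_x^{z-h}\varphi(a,h)\,da\,h^{\delta-2}dh,\qquad \cD_I=\iint_I(w'')^2,\qquad U_I=\int_If^{p/4}.
\]
For $I=\T$, we integrate over $a\in\T$ and $0<h<1$. Define $r(x)\le1/2$ and $B(x)$ by
\[
\int_{x-r(x)}^{x+r(x)}(1+|u|)=1,\qquad B(x)=\int_{-r(x)}^{r(x)}|h|^{\delta-1}f(x+h)\,dh.
\]
By H\"older's inequality, the integral of $f$ over $(x-r(x),x+r(x))$ is at least $c\,r(x)^{-3}$. Hence
\begin{equation}\label{rB}
1\le r(x)^{1-p}\le CB(x).
\end{equation}
Put $\cB_I=f(x)+f(z)+B(x)+B(z)$ for $I=(x,z)$, and $\cB_\T=1$. For $K\ge1$, call $I$ \emph{$K$-good} if it has no subarc $J$ such that $u$ has no zero in $J$ and $\int_J|u|\ge K$.

\begin{lm}\label{GN}
If $I$ is $K$-good, then $U_I\le CK^7(\cD_I+\cB_I)$.
\end{lm}

\begin{proof}
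With $\kappa=(3-\delta)/2$, the Gagliardo--Nirenberg inequalities on $(0,1)$ read
\[
\|v\|_{L^p}^p\le C\|v\|_{L^1}^{p-2}\|v\|_{H^\kappa}^2,\qquad \|v'\|_{L^{p/2}}^{p/2}\le C\|v\|_{L^1}^{p/2-2}\|v\|_{H^\kappa}^2.
\]
They follow by extending $v$ to the line and applying Bernstein's inequality from $L^1$ at low frequencies and from $L^2$ at high frequencies.

For a subarc $J=(y,y+l)$ of $I$, set $v(t)=l\,u(y+lt)$, $m=\|v\|_{L^1}=\int_J|u|$ and $d=l^{p-1}\cD_J$. Then $2d$ is the squared Gagliardo seminorm of $v'$ of order $\kappa-1$. Applying the inequalities to $v-\int_0^1v$ and rescaling, we get
\begin{equation}\label{GNJ}
U_J\le Cl+Cl^{1-p}(1+m)^3\big(d+\|v'\|^2+m^4\big).
\end{equation}
If $v_0$ is the affine interpolant of $v$, then $\|v-v_0\|_{L^\infty}^2\le\|v'-v_0'\|^2\le d$. In particular $\|v'\|^2\le C(d+m^2)$.

Suppose that $\int_I|u|\ge12K$. Cut $I$ into arcs $J$ with $12K\le m\le24K$. If $d\le K^2$ on one of them, then $\|v_0\|_{L^\infty}\ge11K$. Thus $|v|\ge\frac92K$ on an interval of length $\frac14$, which contradicts goodness. So $d>K^2$, and \eqref{GNJ} gives $U_J\le Cl+CK^5\cD_J$. Summing over $J$ proves the claim.

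Otherwise take $J=I$, or $J=(0,1)$ if $I=\T$. Then \eqref{GNJ} gives $U_I\le CK^7(\cD_I+\ell^{1-p})$. By \eqref{rB}, this suffices unless $I=(x,z)$ and $\ell<r(x)$. In that case $m\le1$ and $\ell^{1-p}(\|v'\|^2+m^4)\le\ell^{\delta-1}\int_If\le B(x)$, so \eqref{GNJ} applies again.
\end{proof}

We now define the spin system. Its parameters are
\[
\nu=R^{-5},\qquad K=200\log R,\qquad \Lambda=K^{16},\qquad \epsilon=\Lambda^{-12}.
\]
Fix a smooth even function $\Phi_0\ge0$ that equals $w^2/2$ on $[-1,1]$ and is constant outside $[-2,2]$. Put $\Phi(w)=\Lambda^2\Phi_0(w/\Lambda)$. Then
\[
\Phi\le C\Lambda\min(|w|,\Lambda),\qquad|\Phi'|\le C\min(|w|,\Lambda),\qquad|\Phi''|+|\Phi'''|\le C.
\]

A \emph{configuration} is a step function $s:\T\to\{-1,0,1\}$ whose jumps have sizes $\eta_i\in\{-1,1\}$. We denote the jump positions by $x_i$, and the maximal arcs on which $s=0$ by $I$. We call these the zero arcs; for $s\equiv0$ the only one is $\T$. Each jump is an endpoint of exactly one zero arc. The reference measure $\mathfrak m$ gives mass one to each of the three constant configurations. On configurations with jumps $0<x_1<\dots<x_j<1$ and a prescribed sequence of values, it is $\nu^jdx_1\cdots dx_j$. This measure is rotation invariant, and its total mass is at most $3e^{2\nu}$. Define
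\begin{equation}\label{defN}
G(s)=\sum_I\iint_I\Phi(w),\qquad \cH(s)=\int_\T su+\epsilon G(s),\qquad N(u)=\log\int e^{\cH(s)}\,\mathfrak m(ds).
\end{equation}
The functional $N$ has bounded derivatives of orders one to three on $L^2(\T)$. We write $\mathbf P$ and $\langle\cdot\rangle$ for probability and expectation under the Gibbs measure $e^{\cH-N}\mathfrak m$.

Note that $G$ increases with the zero set of $s$. Changing $s$ inside an arc $J$ changes $G$ by at most $\Gamma(J)=\iint_\T\one_{\{(a,a+h)\cap J\ne\emptyset\}}\Phi(w)$. Use $\Phi\le C\Lambda|w|$ when $(a,a+h)\subset J$, and $\Phi\le C\Lambda^2$ when $(a,a+h)$ contains an endpoint of $J$. This gives
\begin{equation}\label{local}
\epsilon\Gamma(J)\le C\epsilon\Lambda^2\Big(1+\int_J|u|\Big)\le\frac12\Big(1+\int_J|u|\Big).
\end{equation}

\begin{lm}\label{static}
\begin{enumerate}
\item[(a)] $0\le N(u)\le C(1+\|u\|_{L^1})$ and $[u]\le N(u)+C\log R$.
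\item[(b)] $\mathbf P(\text{some zero arc is not $K$-good})\le R^{-9}$.
\item[(c)] $\operatorname{Var}s(y)\le5\,\mathbf P(s(y)=0)$ for every $y\in\T$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) The configuration $s\equiv0$ gives $N\ge0$, and \eqref{local} gives the upper bound. If $|\int_Ju|\ge2$, then $|J|\ge2/R$. Consider the configurations $\pm\one_{(x,z)}$ with $x,z\in J$ within $1/R$ of the two ends of $J$. They give $e^N\ge\nu^2R^{-2}\exp(|\int_Ju|-2)$.

(b) Cut each component of $\{u\ne0\}$ into consecutive pieces $J$ with $\int_J|u|=K/4$, leaving one smaller remainder. There are at most $R$ pieces, and an arc that is not $K$-good contains one of them. Suppose that $s=0$ on $J$. Add $\operatorname{sgn}(u)\one_{(x,z)}$ to $s$, with $x,z$ chosen as in (a). This operation is injective in $(s,x,z)$. It multiplies the reference weight by $\nu^2$, and by \eqref{local} it raises $\cH$ by at least $K/8-3$. Thus $\mathbf P(s=0\text{ on }J)\le\nu^{-2}R^2e^{3-K/8}\le R^{-10}$.

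(c) Let $P_j=\mathbf P(s(y)=j)$. Take a pair $(s,\tilde s)$ with no common jump and with value $(1,-1)$ at $y$. Let $J$ be the maximal arc around $y$, possibly $\T$, on which it has this value. Replace the pair by $(s-\one_J,\tilde s+\one_J)$. At each endpoint of $J$, one jump passes from one configuration to the other, so the map preserves $\mathfrak m\otimes\mathfrak m$. It is injective, because $J$ is the maximal arc around $y$ on which the new pair equals $(0,0)$. It preserves $s+\tilde s$ and enlarges both zero sets, so it does not decrease $\cH(s)+\cH(\tilde s)$. Hence $P_1P_{-1}\le P_0^2$. Finally, $\operatorname{Var}s(y)=P_0(P_1+P_{-1})+4P_1P_{-1}$.
\end{proof}

Write $\partial_i$ for the derivative with respect to $x_i$. If $x_i=x$ is the left endpoint of a zero arc of length $\ell$, then
\begin{equation}\label{dG}
\begin{aligned}
\partial_iG&=-\int_0^\ell\Phi(w(x,h))h^{\delta-2}dh,\\
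\partial_i^2G&=\ell^{\delta-2}\Phi(w(x,\ell))-\int_0^\ell(\Phi'(w)w')(x,h)h^{\delta-2}dh.
\end{aligned}
\end{equation}
Symmetric formulas hold at right endpoints. In both cases
\[
\partial_i\cH=-\eta_i\xi_i,\qquad\text{where}\quad \xi_i=u(x_i)-\epsilon\eta_i\partial_iG,\quad|\xi_i|\le2R.
\]

\begin{lm}\label{ibp}
Let $\Theta_i$ be a bounded function of a configuration and one of its jumps. Assume that it has a bounded derivative in $x_i$ and extends continuously to collisions of neighbouring jumps. Assume also that $\Theta_i=\Theta_{i+1}$ at collisions with $\eta_i=\eta_{i+1}$. Then
\[
\mathcal C(\Theta):=\av{\sum_i(\partial_i\Theta_i+\Theta_i\partial_i\cH)}\quad\text{satisfies}\quad|\mathcal C(\Theta)|\le4\nu^2\sup|\Theta|.
\]
For smooth $\varphi$, we have $\mathcal C(\Theta)=0$ if $\Theta_i=\varphi(x_i)$, and $\mathcal C(\Theta)=-2\nu^2\langle\int s\varphi\rangle$ if $\Theta_i=\eta_i\varphi(x_i)$.
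\end{lm}

\begin{proof}
Integrate $\partial_i(\Theta_ie^\cH)$ between the two neighbours of $x_i$ and sum over $i$. Each collision $x_i=x_{i+1}$ contributes $(\Theta_i-\Theta_{i+1})e^\cH$. This vanishes for equal signs, and it always vanishes if $\Theta_i=\varphi(x_i)$.

A collision of opposite jumps is a configuration $s$ with an excursion of length zero inserted at a point $y$. Its reference weight is $\nu^2dy\,\mathfrak m(ds)$. If $s(y)=\pm1$, there is one possible excursion, and the limiting Hamiltonian is $\cH(s)$. If $s(y)=0$, there are two. They have the same limiting Hamiltonian, which is at most $\cH(s)$. This proves the bound. For $\Theta_i=\eta_i\varphi(x_i)$, the difference $\Theta_i-\Theta_{i+1}$ equals $-2s(y)\varphi(y)$ in the first case, and the two contributions cancel in the second.
\end{proof}

Let $\pi$ be the density of jumps, defined by $\langle\sum_i\varphi(x_i)\rangle=\int\pi\varphi$.

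\begin{lm}\label{dens}
We have $\langle\sum_I\cB_I\rangle\le1+C\int\pi f$. Moreover, $\int\pi\le\kappa\int\pi f+C_\kappa$ for every $\kappa>0$.
\end{lm}

\begin{proof}
By \eqref{dG}, $|\partial_iG|\le\chi(x_i)$, where
\[
\chi(y)=\int_0^1\big(\Phi(w(y,h))+\Phi(w(y-h,h))\big)h^{\delta-2}dh,\qquad\int_J\chi\le2\Gamma(J).
\]
Lemma \ref{ibp} with $\Theta_i=\varphi(x_i)$ gives $|\pi'|\le(|u|+\epsilon\chi)\pi$. By \eqref{local} and Gronwall's inequality,
\begin{equation}\label{harnack}
\pi(x)\le C\pi(y)\qquad\text{for }y\in J_x:=(x-r(x),x+r(x)).
\end{equation}
Consequently
\[
\int\pi B\le C\int_{|h|\le1/2}|h|^{\delta-1}\int_\T(\pi f)(x+h)\,dx\,dh\le C\int\pi f,
\]
which proves the first assertion.

Three consecutive jumps never have the same sign. So the number of jumps in $J_x$ is at most $2+2j$, where $j$ counts the pairs of consecutive opposite jumps in $J_x$. Deleting such a pair changes $\cH$ by at most a constant, by \eqref{local}. Hence $\langle j\rangle\le C\nu^2$ and $\int_{J_x}\pi\le C$. Now \eqref{harnack} gives $\pi\le C/r$. Splitting $\T$ according to whether $r\ge\rho$ and using \eqref{rB}, we get
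\[
\int\pi\le C/\rho+\rho^3\int\pi r^{-3}\le C/\rho+C\rho^3\int\pi f.
\]
It remains to take $\rho$ small.
\end{proof}

Next we compute the drift of $G$. Let $v(a,h)=(u^3+b)(a+h)-(u^3+b)(a)$. The increment of $\mu'$ over $(a,a+h)$ is $v'-w''''$. With $\Phi$ and its derivatives evaluated at $w$, direct differentiation gives
\[
\Phi'(v'-w'''')=-\Phi''\big(w'v+(w'')^2\big)-\Phi'''(w')^2w''+\big(\Phi'v+2\Phi''w'w''-(\Phi'w'')'\big)'.
\]
For a zero arc $I=(x,z)$, it follows that
\begin{equation}\label{driftG}
\iint_I\Phi'(v'-w'''')=-\mathcal I_I+\mathcal R_I-(\partial_x+\partial_z)\mathcal T_I,
\end{equation}
where
\begin{gather*}
\mathcal I_I=\iint_I\Big(\Phi''\big(w'v+(w'')^2\big)+\Phi'''(w')^2w''\Big),\\
\mathcal R_I=\int_0^\ell\big[\Phi'v+2\Phi''w'w''\big]_{a=x}^{a=z-h}h^{\delta-2}dh,\qquad
\mathcal T_I=\int_0^\ell\big[\Phi'w''\big]_{a=x}^{a=z-h}h^{\delta-2}dh.
\end{gather*}
For $I=\T$ only the term $-\mathcal I_I$ is present.

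\begin{lm}\label{terms}
For every zero arc, $\mathcal I_I\ge\cD_I-C\Lambda^{-1/2}U_I-C\int_If$. If $x_i$ is an endpoint of $I$ and $\omega=1+U_I/\cB_I$, then
\begin{align*}
|\partial_iG|&\le C\Lambda^2\cB_I^{1/4},&|\partial_i^2G|&\le C\Lambda^2\cB_I^{1/2}\omega^{1/p},\\
|\mathcal T_I|&\le C\Lambda^2\cB_I^{3/4}\omega^{2/p},&|\mathcal R_I|&\le C\Lambda^2\cB_I\,\omega^{3/p}.
\end{align*}
\end{lm}

\begin{proof}
Where $|w|\le\Lambda$, the integrand of $\mathcal I_I$ is at least $(w'')^2-|w'|\,|b(a+h)-b(a)|$, because $\xi\mapsto\xi^3$ is increasing. For fixed $h$, the $a$-integral of the last term is at most $2h\|u'\|_{L^2(I)}\|b\|_{L^2(I)}\le Ch\int_If$. This term therefore contributes at most $C\int_If$.

Where $|w|>\Lambda$, the integrand is at least $(w'')^2-C(f(a)+f(a+h))$. There $h\ge\Lambda/u^*(y)$ for both $y=a$ and $y=a+h$, where $u^*$ is the uncentred Hardy--Littlewood maximal function of $u\one_I$. The loss is thus at most
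\[
C\Lambda^{\delta-1}\int_If\,(u^*)^{1-\delta}\le C\Lambda^{-1/2}U_I.
\]
Here we used H\"older's inequality with $\frac4p+\frac{1-\delta}p=1$ and the maximal inequality in $L^p$.

By symmetry, it suffices to bound the remaining terms at $a=x$. Put $r=r(x)$ and
\[
k_0=\Phi,\qquad k_1=|\Phi'w'|,\qquad k_2=|\Phi'w''|,\qquad k_3=|\Phi'v|+|\Phi''w'w''|.
\]
We claim that
\begin{equation}\label{kj}
\int_0^\ell k_j(x,h)h^{\delta-2}dh\le C\Lambda^2\cB_I^{(j+1)/4}\omega^{j/p},\qquad 0\le j\le3.
\end{equation}
For $h\le r$, let $\bar f(h)=f(x)+f(x+h)+h^{-1}\int_x^{x+h}f$. Then
\[
|w|\le\min(1,h\bar f^{1/4}),\qquad|w'|\le h\bar f^{1/2},\qquad|w''|\le2\bar f^{1/2},\qquad|v|\le C\bar f^{3/4},
\]
so $k_j\le Ch\bar f^{(j+1)/4}$. Fubini's theorem gives $\int_0^rh^{\delta-1}\bar f\,dh\le C\cB_I$. By H\"older's inequality, this range of $h$ contributes at most $C\cB_I^{(j+1)/4}$.

For $r<h<\ell$, we have $k_j\le C\Lambda^2(f(x)+f(x+h))^{j/4}$. By H\"older's inequality, this range contributes at most
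\[
C\Lambda^2\big(f(x)^{j/4}r^{\delta-1}+U_I^{j/p}r^{\delta-1-j/p}\big).
\]
By \eqref{rB}, $r^{\delta-1-j/p}\le C\cB_I^{(j+1)/4-j/p}$ for $0\le j\le3$. Indeed, the required inequality between the exponents is $(4-\delta)(j+1)/4\ge1-\delta+j$. This proves \eqref{kj}.

It remains to bound the first term of $\partial_i^2G$ in \eqref{dG}. If $\ell\le r$, it is at most $\ell^\delta(\ell^{-1}\int_If)^{1/2}\le B(x)^{1/2}$. Otherwise it is at most $C\Lambda^2r^{\delta-2}\le C\Lambda^2B(x)^{1/2}$.
\end{proof}

The following proposition is the central estimate of the article.

\begin{prop}\label{gen}
For all large $R$ and every admissible triple,
\[
\LL N\le(\log R)^C+CR^{-9}\|u'\|_{L^\infty}^3.
\]
\end{prop}

\begin{proof}
Differentiating \eqref{defN} gives $\LL N=I_1+I_2+I_3$, where
\[
I_1=\av{\int s\mu''},\qquad I_2=\epsilon\langle DG[\mu'']\rangle,\qquad
I_3=\frac12\sum_k\Big(\operatorname{Var}D\cH[\sigma_k]+\epsilon\langle D^2G[\sigma_k,\sigma_k]\rangle\Big).
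\]
Here $D$ is the derivative in $u$. We shall use Young's inequality in the form
\begin{equation}\label{young}
\Lambda^2\cB_I\omega^{3/p}\le\Lambda^2\big(\cB_I+\cB_I^{1/4}U_I^{3/4}\big)\le\Lambda^{-1}U_I+C\Lambda^{11}\cB_I=:\mathcal E_I.
\end{equation}

\emph{The term $I_1$.} We have $\int s\mu''=-\sum_i\eta_i\mu'(x_i)$. Lemma \ref{ibp} with $\Theta_i=\eta_i\mu(x_i)$ gives
\[
I_1=-\av{\sum_i\xi_i\,(u^3+b-u'')(x_i)}+2\nu^2\av{\int s\mu}.
\]
Since $-\int su''=\sum_i\eta_iu'(x_i)$, the last term is at most $C\nu^2(R^3+\int\pi f)$.

Apply Lemma \ref{ibp} again, with $\Theta_i=\xi_iu'(x_i)$. Two consecutive jumps of equal sign enclose a zero arc, and $\partial_iG\to0$ as this arc shrinks, so the hypothesis of the lemma holds. We obtain
\[
I_1\le-\av{\sum_i\Big(\xi_i(u^3+b)+u'\partial_i\xi_i-\eta_i\xi_i^2u'\Big)(x_i)}+C\nu^2\Big(R^3+R\|u'\|_{L^\infty}+\int\pi f\Big).
\]
If we replace $\xi_i$ by $u(x_i)$ and $\partial_i\xi_i$ by $u'(x_i)$, the summand becomes
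\[
u^4+(u')^2-\eta_iu^2u'+ub\ \ge\ \tfrac14f-C.
\]
By Lemma \ref{terms}, \eqref{young} and $\epsilon\Lambda^2\le1$, the error made in this replacement is at most
\[
C\epsilon\big(f^{3/4}|\partial_iG|+f^{1/2}|\partial_i^2G|+\epsilon f^{1/2}|\partial_iG|^2\big)(x_i)\le C\epsilon\,\mathcal E_I,
\]
where $I$ is the zero arc adjacent to $x_i$. With Lemma \ref{dens}, we conclude that
\[
I_1\le-\frac18\int\pi f+C\epsilon\av{\sum_I\mathcal E_I}+C+CR^{-9}\|u'\|_{L^\infty}.
\]

\emph{The term $I_2$.} Use \eqref{driftG}, and apply Lemma \ref{ibp} with $\Theta_i=\mathcal T_I$ for the zero arc $I$ adjacent to $x_i$. Consecutive jumps of equal sign share this arc, and $|\mathcal T_I|\le CR\|u'\|_{L^\infty}$. Hence
\[
-\av{\sum_I(\partial_x+\partial_z)\mathcal T_I}\le\av{\sum_i\Theta_i\partial_i\cH}+CR^{-9}\|u'\|_{L^\infty}.
\]
Lemma \ref{terms} gives $|\partial_i\cH|\le C\cB_I^{1/4}$, and therefore
\[
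I_2\le\epsilon\av{\sum_I\Big(-\cD_I+C\Lambda^{-1/2}U_I+C\mathcal E_I+C\int_If\Big)}+CR^{-9}\|u'\|_{L^\infty}.
\]

\emph{The term $I_3$.} The $L^2$ gradient of $\epsilon G$ is bounded by $C\epsilon\Lambda\one_{\{s=0\}}$. Apply \eqref{adm} with $\varphi=D\cH-\langle D\cH\rangle$, and then Lemma \ref{static}(c), to get
\[
\sum_k\operatorname{Var}D\cH[\sigma_k]\le C\int_\T(1+|u(y)|^{2\alpha})\,\mathbf P(s(y)=0)\,dy.
\]
Applying \eqref{adm} with $\varphi=\one_{(a,a+h)}$ gives the same bound for the terms with $D^2G$. Thus $I_3\le C\langle\sum_I\int_If^{\alpha/2}\rangle$.

\emph{Conclusion.} Since $1\le\alpha/2<p/4$, Young's inequality gives $C(f+f^{\alpha/2})\le\epsilon\Lambda^{-1}f^{p/4}+\Lambda^{C}$. The zero arcs have total length at most one. Adding the three bounds, we find
\[
\LL N\le-\frac18\int\pi f+\epsilon\av{\sum_I\big(C\Lambda^{-1/2}U_I-\cD_I+C\Lambda^{11}\cB_I\big)}+\Lambda^C+CR^{-9}\|u'\|_{L^\infty}.
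\]
On a $K$-good arc, Lemma \ref{GN} and $\Lambda^{1/2}=K^8$ give $C\Lambda^{-1/2}U_I\le\cD_I+\cB_I$ for large $R$. By Lemma \ref{static}(b), the terms $U_I$ of the other arcs contribute at most $R^{-9}U_\T\le CR^{-9}(R^5+\|u'\|_{L^\infty}^3)$. By Lemma \ref{dens}, the terms $\cB_I$ contribute at most $C\Lambda^{-1}(1+\int\pi f)$, and the first term absorbs this. Finally, $\Lambda$ is a fixed power of $200\log R$.
\end{proof}

We return to the solution of \eqref{spde}. For $M\ge1$, put
\[
\zeta_M=T\wedge\tau_R\wedge\inf\{t:[u(t)]\ge M\}.
\]

\begin{prop}\label{mass}
For all large $R$ and all $M\ge1$,
\[
\PP(\zeta_M<T\wedge\tau_R)\le\frac{(\log R)^C}M,\qquad\E\int_0^{\zeta_M}\!\!\int_\OO(1+|X|)^p\,dx\,dt\le CM^C.
\]
\end{prop}

\begin{proof}
Apply It\^o's formula to $N(u_n)$ up to $\zeta_M\wedge\theta_n$. The stochastic integral has mean zero, because $DN$ is bounded. Proposition \ref{gen}, \eqref{crude} and Lemma \ref{static}(a) give $\E[u_n(\zeta_M\wedge\theta_n)]\le(\log R)^C$, where the brackets denote the seminorm $[\,\cdot\,]$. Fatou's lemma and Markov's inequality prove the first bound.

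For the second, use the quadratic functional $Q(u)=\frac12\iint_\T w^2$. The computation \eqref{driftG} with $\Phi(w)=w^2/2$, together with the estimates of $b$ and $D^2G$ above, gives $\LL Q\le-\cD_\T+C\int f^{\alpha/2}$ for every admissible triple. Before $\zeta_M$ we have $[u_n]\le[u]<M$, so $\T$ is $M$-good for $u_n$. Lemma \ref{GN} and Young's inequality yield
\[
\LL Q\le-cM^{-7}U_\T+CM^C.
\]
Since $Q\ge0$, It\^o's formula up to $\zeta_M\wedge\theta_n$ and Fatou's lemma complete the proof.
\end{proof}

\section{Global existence and regularity estimate}\label{s4}

\begin{tm}\label{main}
Let $g$ be locally Lipschitz and satisfy \eqref{growth} with $\alpha<5/2$, and let $X_0\in E$. Under either boundary condition, \eqref{spde} has a unique global mild solution. There is $q_0>0$ such that, for every $T>0$,
\[
\PP\Big(\sup_{t\le T}\|X(t)\|_E\ge R\Big)\le C(X_0,T)R^{-q_0},\qquad R\ge1.
\]
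If in addition $X_0\in\HH^\gamma$ with $0<\gamma<3/2$, then $X\in C([0,T];\HH^\gamma)$ almost surely, and $\E\sup_{t\le T}\|X(t)\|_{\HH^\gamma}^q<\infty$ for some $q>0$.
\end{tm}

\begin{proof}
We may assume that $\alpha\ge2$ and that $R$ is large. Put $\vartheta=5/2-\alpha$ and $\delta=\vartheta/100$. Define
\[
\zeta=\zeta_M\wedge\inf\Big\{t:\int_0^t\!\!\int_\OO(1+|X|)^p\ge R^\delta\Big\}.
\]
Take for $M$ a sufficiently small positive power of $R$. Proposition \ref{mass} then gives
\begin{equation}\label{early}
\PP(\zeta<T\wedge\tau_R)\le CR^{-c}.
\end{equation}
We shall show that $\zeta<\tau_R$ outside an event of probability $CR^{-\delta}$.

Let $Z$ be the stochastic convolution of $\sigma=\one_{\{t\le\zeta\}}g(X)$, and let $q=10/3+\delta$. We have $\|\sigma\|_2^2\le CR^\delta$ and $\|\sigma\|_q^q\le CR^{\alpha q-p+\delta}$. Also
\[
\alpha q-p+\delta-q(1-\vartheta/2)=\tfrac72\delta-\tfrac12q\vartheta\le-\delta.
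\]
By Lemma \ref{conv} and Markov's inequality, the bounds
\begin{equation}\label{goodZ}
\|Z\|_p^p\le R^{4\delta},\qquad\|Z\|_\infty\le R^{1-\vartheta/2}
\end{equation}
hold outside an event of probability $CR^{-\delta}$. We now argue pathwise under \eqref{goodZ}.

On $[0,\zeta]$, the process $Y=X-Z$ solves $\dot Y+A^2Y=-AF(X)$ with $F(X)$ bounded. Thus $Y\in L^2(0,\zeta;D(A))$, and the energy identity in $H$ holds. We have $(AY,Y^3)\ge0$ and $|F(X)-Y^3|\le C(1+X^2+X^2|Z|+|Z|^3)$. Therefore
\[
\sup_{t\le\zeta}\|Y(t)\|^2\le C+C\int_0^\zeta\!\!\int_\OO\big(X^4+X^4Z^2+Z^6\big).
\]
On $[0,\zeta]\times\OO$, the integrals of $X^4$, $X^6$ and $Z^6$ are at most $R^\delta$, $R^{1+2\delta}$ and $R^{1-\vartheta/2+5\delta}$, respectively. By H\"older's inequality, the integral of $X^4Z^2$ is at most $R^{1-\vartheta/6+3\delta}$. Hence
\[
\sup_{t\le\zeta}\|Y(t)\|^2\le CR^{1-\vartheta/8}.
\]
Let $t_0=R^{-4-\vartheta/8}$. For $t_0\le t\le\zeta$, the mild formula on $[t-t_0,t]$ and \eqref{kernel} give
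\[
\|Y(t)\|_E\le Ct_0^{-1/8}\|Y(t-t_0)\|+Ct_0^{1/2}R^3\le CR^{1-\vartheta/32}.
\]
For $t\le t_0\wedge\zeta$, the same bound follows from $\|Y(t)\|_E\le C\|X_0\|_E+Ct_0^{1/2}R^3$. Together with \eqref{goodZ}, this gives $\sup_{t\le\zeta}\|X(t)\|_E<R$, that is, $\zeta<\tau_R$.

If $\zeta<\tau_R\le T$, then $\zeta<T\wedge\tau_R$. So \eqref{early} yields $\PP(\tau_R\le T)\le CR^{-q_0}$ for some $q_0>0$. In particular $\tau=\infty$ almost surely.

Finally, let $X_0\in\HH^\gamma$. Lemma \ref{conv} and the bound $\|AS(t)\|_{H\to\HH^\gamma}\le Ct^{-1/2-\gamma/4}$ show that $\E\|X^R\|_{C([0,T];\HH^\gamma)}\le CR^3$. Since $X=X^R$ on $[0,T]$ when $\tau_R>T$, we obtain
\[
\PP\big(\|X\|_{C([0,T];\HH^\gamma)}>R^4\big)\le CR^{-q_0}+CR^{-1}.\qedhere
\]
\end{proof}

\begin{rk}
In contrast with the sublinear case \cite{CH}, moments of all orders cannot be expected. Take the Neumann condition and $g(\xi)=(1+\xi^2)^{\alpha/2}$ with $1<\alpha<5/2$. The spatial mean $\bar X$ is a local martingale whose quadratic variation grows at rate at least $c(1+\bar X^2)^\alpha$. If $\E\sup_{t\le T}\|X\|_E^2$ were finite, then $y=\E\bar X^2$ would be bounded on $[0,T]$ and satisfy $y(t)\ge c\int_0^t(1+y)^\alpha$. This is impossible for large $T$.
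\end{rk}

\section{Explosion above the critical exponent}\label{s5}

This section is independent of Sections \ref{s3} and \ref{s4}, and we reuse some letters. We assume \eqref{super} and construct a functional $V$ for which $(1+V)^{-1}$ is a supermartingale.

Fix $1<\theta<2\beta/3$. For $k\ge k_0$, where $k_0$ will be large, set
\[
\ell_k=2^{-k},\qquad m_k=k^{-\theta},\qquad h_k=m_k/\ell_k,\qquad\rho_k(x)=\ell_k^{-1}(1+|x|/\ell_k)^{-4}.
\]
Constants do not depend on $k$ or $k_0$ until $k_0$ is fixed. Let $\omega_k(y)=\min(1,\operatorname{dist}(y,\partial\OO)/\ell_k)$ in the Dirichlet case, and $\omega_k=1$ in the Neumann case. Let $p_k(z,y)$ be the kernel of $P_k=e^{-\ell_k^2A}$. The method of images gives
\begin{equation}\label{heat}
|A^jp_k(z,y)|\le C\ell_k^{-1-2j}\omega_k(y)e^{-|z-y|/\ell_k},\qquad j=0,1,2.
\end{equation}
It also gives $p_k(z,y)\ge c\,\omega_k(y)/\ell_k$ for $z$ in an interval of length $\ell_k$ within distance $2\ell_k$ of $y$. Since $\rho_k*\rho_k\le C\rho_k$, it follows that
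\begin{equation}\label{trace}
t_k(x,y):=h_k^{-2}\int_\OO\rho_k(x-z)p_k(z,y)^2dz\ \asymp\ h_k^{-2}\ell_k^{-1}\omega_k(y)^2\rho_k(x-y).
\end{equation}
Define the local amplitudes $a_k(x)\ge0$ by
\[
a_k(x)^2=h_k^{-2}\int_\OO\rho_k(x-z)(P_kX)(z)^2dz.
\]
They satisfy
\begin{equation}\label{amp}
\begin{gathered}
a_k(x)\le C\|X\|_E/h_k,\qquad a_k(x)\le Ca_{k+1}(x),\\
a_k(x)\le4a_k(y)\quad\text{if }|x-y|\le\ell_k.
\end{gathered}
\end{equation}
For the second bound, use $P_k=e^{-3\ell_k^2A/4}P_{k+1}$ and Jensen's inequality.

Let $\Psi=0$ on $[0,1]$ and $\Psi'(a)=(1-1/a)^2$ for $a\ge1$. Put $\psi(a)=\Psi'(a)/a^2$. Then $\Psi\in C^2$, and
\[
\min(\Psi'',\Psi'/a)\ge\psi,\qquad(\Psi'/a)^2\le\psi,\qquad a^5\psi\ge\Psi^3.
\]
Set
\[
V=\sum_{k\ge k_0}V_k,\qquad V_k=m_kh_k\int_\OO\Psi(a_k(x))\,dx.
\]
On bounded subsets of $E$ this sum is finite, by \eqref{amp}, and it depends only on the smoothed processes $P_kX$. So It\^o's formula applies up to each $\tau_R$. We write $\LL$ for the resulting drift and $D$ for the $L^2$ gradient.

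\begin{lm}\label{sub}
For $k_0$ large enough, $\LL V\ge cV^3$ and $\LL V\ge2\int_\OO g(X)^2|DV|^2$.
\end{lm}

\begin{proof}
Fix $k$ and $x$, and omit the index $k$. We may assume that $a=a(x)>1$. Since $a$ is a Hilbert seminorm of $X$, we have $|Da(y)|^2\le t(x,y)$. The It\^o correction of $\Psi(a)$ is
\[
\frac12\int g(X)^2\Big(\Psi''|Da|^2+\frac{\Psi'}a\big(t-|Da|^2\big)\Big)dy\ \ge\ \frac{\psi(a)}2\int g(X)^2t\,dy.
\]
Let $\Sigma(z)=\int\rho(z-y)\omega(y)^2|X(y)|^5dy$ and $\Theta=\Sigma(x)^{1/5}/h$. We have $\int\rho(z-y)\omega(y)^{-1/2}dy\le C$. So \eqref{heat} and H\"older's inequality give
\[
|PX|+\ell^4|A^2PX|\le C\Sigma^{1/5},\qquad\ell^2|APF(X)|\le C(1+\Sigma^{3/5}).
\]
Moreover $\int\rho(x-z)\Sigma(z)dz\le C\Sigma(x)$. Therefore $1<a\le C\Theta$. The first order part of $\LL\Psi(a)$ is bounded in modulus by
\[
C\frac{\Psi'(a)}a\big(\ell^{-4}\Theta^2+\ell^{-2}h^{-1}\Theta+\ell^{-2}h^2\Theta^4\big)\le C\psi(a)\ell^{-4}\Theta^5.
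\]
Since $\Theta\ge c$, at least half of $\Sigma(x)$ comes from the set $\{|X|\ge c'h\}$ for a suitable $c'>0$. On this set, \eqref{super} gives $g(X)^2\ge ck^{2\beta}|X|^5$. By \eqref{trace},
\[
\int g(X)^2t\,dy\ge ck^{2\beta}m^3\ell^{-4}\Theta^5,\qquad\text{and}\quad k^{2\beta}m_k^3\to\infty.
\]
For large $k_0$, we conclude that
\[
\LL\Psi(a)\ge\frac{\psi(a)}4\int g(X)^2t\,dy\ge\ell^{-4}\Psi(a)^3.
\]
Integrate in $x$ and sum over $k$. Since $\sum m_kh_k\ell_k^2<\infty$, H\"older's inequality gives $\LL V\ge cV^3$. By \eqref{trace}, we also get
\begin{equation}\label{hess}
\LL V\ge c\int g(X)^2\sum_kH_k(y)\,dy,\qquad H_k(y)=\omega_k(y)^2\int\psi(a_k(x))\rho_k(x-y)\,dx.
\end{equation}

It remains to compare $|DV(y)|^2$ with $\sum_kH_k(y)$. The bound $|Da_k|^2\le t_k$ and \eqref{trace} give $|DV_k(y)|\le Cm_k\omega_k(y)$. For a second bound, start from
\[
Da_k(x)(y)=\frac1{h_k^2a_k(x)}\int\rho_k(x-z)P_kX(z)p_k(z,y)\,dz.
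\]
Use $\rho_k(x-z)\le\rho_k(x-y)(1+|y-z|/\ell_k)^4$, \eqref{heat} and the Cauchy--Schwarz inequality with weight $\rho_k(y-z)$. This gives
\[
|Da_k(x)(y)|\le Ch_k^{-1}\omega_k(y)\rho_k(x-y)\,\frac{a_k(y)}{a_k(x)}.
\]
Since $(\Psi'/a)^2\le\psi$, it follows that $|DV_k(y)|\le Cm_ka_k(y)H_k(y)^{1/2}$.

Let $k_*$ be the largest $k\ge k_0$ with $a_k(y)\ge8$. By \eqref{amp}, $2\le a_{k_*}(x)\le C$ for $|x-y|\le\ell_{k_*}$. Hence $H_{k_*}(y)\ge c\,\omega_{k_*}(y)^2\ge c\,\omega_k(y)^2$ for $k\le k_*$. Use the first gradient bound for $k\le k_*$ and the second for $k>k_*$. If no such $k_*$ exists, use the second bound for all $k$. In both cases
\[
|DV(y)|^2\le C\Big(\sum_{k\ge k_0}m_k\Big)^2\sum_kH_k(y).
\]
The prefactor tends to zero as $k_0\to\infty$, so \eqref{hess} completes the proof.
\end{proof}

\begin{tm}\label{blow}
Let $g$ be locally Lipschitz and satisfy \eqref{super}. Under either boundary condition and for every $X_0\in E$, the lifetime $\tau$ is finite almost surely.
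\end{tm}

\begin{proof}
Fix $k_0$ as in Lemma \ref{sub}. Then
\[
\LL(1+V)^{-1}=-\frac{\LL V}{(1+V)^2}+\frac{\int g(X)^2|DV|^2}{(1+V)^3}\le-c\one_{\{V\ge1\}}.
\]
Thus $(1+V)^{-1}+c\int_0^t\one_{\{V\ge1\}}ds$ is a nonnegative local supermartingale on $[0,\tau)$, and it has a finite limit as $t\uparrow\tau$. In particular $(1+V)^{-1}$ converges, and $\int_0^\tau\one_{\{V\ge1\}}ds<\infty$.

Let $e>0$ be the first eigenfunction of $A$, and put $\xi=(X,e)$. The quadratic variation of $\xi$ has rate $\int e^2g(X)^2\ge c$. By H\"older's inequality and \eqref{super}, its drift is bounded in modulus by $C\int e(1+|X|)^3\le C\int e^2g(X)^2$. Hence $\LL\cosh(\kappa\xi)\ge1$ for a large constant $\kappa$. By optional stopping, $\xi$ is almost surely unbounded on $\{\tau=\infty\}$.

Since $|\xi|\le Ca_{k_0}(x)$ for all $x$, the process $V$ is also unbounded on this event. The convergence of $(1+V)^{-1}$ then forces $V\to\infty$, which contradicts $\int_0^\infty\one_{\{V\ge1\}}ds<\infty$. Therefore $\PP(\tau=\infty)=0$.
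\end{proof}

\section{Conclusion}

For $g(\xi)=(1+\xi^2)^{\alpha/2}$, solutions of \eqref{spde} are global when $\alpha<5/2$ and explode almost surely when $\alpha>5/2$. The proof of global existence uses only an upper bound on $|g|$, with the free energy \eqref{defN} taking the place of the $L^1$ norm. The exact behaviour at $\alpha=5/2$ remains open, as does the optimal tail exponent in Theorem \ref{main}.

\end{document}
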